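\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{Factorization and Hilbert Spaces with the Pick Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An irreducible reproducing kernel Hilbert space has the scalar Pick property if and only if each of its nonzero functions is a contractive multiplier times a zero free function of the same norm. We prove this and its matrix version, and show that the Pick property for $s\times t$ matrices does not depend on $s$. It does depend on $t$. In dimension $n$ it implies the complete Pick property exactly when $t\geq n-2$, and for each $t$ there is a rotation invariant equivalent norm on the Hardy space for which it holds for $t$ and fails for $t+1$. Deciding whether a finite Gram matrix has the scalar Pick property is coNP-hard.
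\end{abstract}

\tableofcontents

\section{Introduction and Summary}

This section describes the results informally. Precise statements come later.

Let $H$ be an irreducible reproducing kernel Hilbert space, RKHS. Rochberg \cite[Sec.~5.3]{R1} proved that several conditions are equivalent when $H$ is three dimensional. Among them are the scalar Pick property, the complete Pick property (CPP), the agreement of an extremal problem for multipliers with one for functions, and an inequality for the Gram matrix. They hold exactly when $H$ comes from a triangle in complex hyperbolic space. Our purpose is to find what replaces that theorem in an arbitrary dimension, finite or infinite.

For the CPP the answer is known from work of McCullough \cite{M}, Quiggin \cite{Q1}, \cite{Q2}, and Agler and McCarthy \cite{AM1}, and the geometry of the four dimensional case is developed in \cite{R2}. Much less is known about the scalar Pick property, or about the property $P(s,t)$ that Pick's theorem holds for $s\times t$ matrices of one fixed size. Quiggin found a four dimensional space with the Pick property and without the CPP \cite[p.~94]{AM2}. Agler and McCarthy left the classification of scalar Pick kernels open \cite[Sec.~1]{AM1}.

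After the background in Section \ref{background}, we prove our main theorem in Section \ref{factorization}. For scalars it says that $H$ has the Pick property if and only if every nonzero $f\in H$ has a factorization like that of F.~Riesz,
\[
f=\theta g,\qquad \theta\text{ a contractive multiplier},\quad g\text{ zero free},\quad \|g\|=\|f\|.
\]
Jury and Martin \cite{JM} obtained such a factorization from the CPP. We show that the scalar property is both sufficient and necessary. The matrix version characterizes each $P(s,t)$, by factorization and also by inequalities for the kernel, and shows that $P(s,t)$ does not depend on $s$. As a consequence the Toeplitz corona theorem holds in every space with the scalar Pick property.

In Section \ref{comparing} we find all the implications among the $P(s,t)$ in every dimension. For $n$ dimensional spaces $P(s,t)$ implies $P(s',t')$ if and only if $t\geq\min(t',n-2)$. The examples which show this are restrictions of the Hardy space with an equivalent norm. For instance,
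\begin{equation}\label{example}
k(z,w)=\frac{359}{359-90(u+u^{2}+u^{4}+u^{5})+u^{3}},\qquad u=z\bar w,
\end{equation}
is a kernel on the unit disk which has the Pick property and does not have the CPP.

In Section \ref{graphs} we attach to each graph a kernel whose Pick property detects the clique number. Hence, unless $\mathrm{P}=\mathrm{NP}$, the three dimensional Gram matrix inequality has no efficiently testable extension which characterizes the scalar property. We close with two questions.

\section{Background and Notation}\label{background}

Our general reference is \cite{AM2}.

\subsection{Spaces and Multipliers}

Throughout, $H$ is a RKHS on a set $X$, which may be infinite, with kernel $k(y,z)=\langle k_z,k_y\rangle$. We always assume that $H$ is \emph{irreducible}, meaning that the $k_y$ are linearly independent and that $k$ has no zeros. Thus
\[
\delta(x,y)=\Big(1-\frac{|k(x,y)|^2}{k(x,x)k(y,y)}\Big)^{1/2}<1 .
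\]
For finite $Y\subset X$, $H_Y$ is the space of all functions on $Y$ with the norm $\|u\|_Y=\min\{\|f\|:f|_Y=u\}$. Its kernel is the restriction of $k$.

For a function $L$ of two variables, $L\geq0$ means that $L$ is positive semidefinite. Products and quotients of such functions are pointwise. We write $[f](y,z)=f(y)\overline{f(z)}$. The Hilbert--Schmidt norm of a numerical matrix $A$ is $|A|$ and its transpose is $A^\T$.

Let $H^{s\times t}$ be the $s\times t$ matrices with entries in $H$, with $\|F\|^2=\sum\|F_{ij}\|^2$. Other Hilbert norms are extended to matrices in the same way. An $s\times t$ matrix function $\Phi$ is \emph{contractive} for a norm if $M_\Phi:u\mapsto\Phi u$ is a contraction from columns of length $t$ to columns of length $s$. The set of those which are contractive for the norm of $H$ is $\B_{s,t}(H)$. We have
\begin{equation}\label{pickmatrix}
\Phi\in\B_{s,t}(H)\iff (I-\Phi(y)\Phi(z)^*)\,k(y,z)\geq0 .
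\end{equation}
Hence the values of such a $\Phi$ are contractions, and $\B_{s,t}(H)$ is compact for pointwise convergence. Using (\ref{pickmatrix}) at two points gives the Schwarz lemma: if $\Phi\in\B_{s,t}(H)$ and $\Phi(x)=0$ then
\begin{equation}\label{schwarz}
|\Phi(y)A|\leq\delta(x,y)\,|A|
\end{equation}
for all $y$ and all matrices $A$ with $t$ rows.

\subsection{The Pick Properties}

We say $H$ has $P(s,t)$ if, for each finite $Y$, every element of $\B_{s,t}(H_Y)$ extends to an element of $\B_{s,t}(H)$. The property passes to the spaces $H_Y$ and, by padding with zeros, to smaller $s$ and $t$. The \emph{Pick property} is $P(1,1)$, and the CPP is $P(s,t)$ for all $s$ and $t$.

For $x\in X$ set
\[
k^x(y,z)=k(y,z)-\frac{k(y,x)k(x,z)}{k(x,x)},\qquad MQ_x=k^x/k .
\]
The first of these is the kernel of $\{f\in H:f(x)=0\}$.

\begin{theorem}[{McCullough, Quiggin; see \cite[Sec.~1]{AM1}}]\label{mq}
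$H$ has the CPP if and only if $MQ_x\geq0$ for all $x$, if and only if for each finite $Z\subset X$ the matrix $(1/k(y,z))_{y,z\in Z}$ has exactly one positive eigenvalue.
\end{theorem}

Suppose $Y$ is finite and $x\notin Y$. For a function $u$ on $Y$ let $\|u\|_{Y,x}$ be the norm in $H_{Y\cup\{x\}}$ of its extension by zero. The kernel for this norm is $k^x$. The next lemma goes back to Agler and Quiggin; see \cite[Sec.~1]{AM1}.

\begin{lemma}\label{onestep}
$H$ has $P(s,t)$ if and only if, for all finite $Y$ and all $x\notin Y$, each $\Phi\in\B_{s,t}(H_Y)$ is contractive for $\|\cdot\|_{Y,x}$; that is, $(I-\Phi(y)\Phi(z)^*)k^x(y,z)\geq0$ on $Y$.
\end{lemma}

\begin{proof}
For necessity, apply an extension of $\Phi$ to functions which vanish at $x$. For sufficiency, work in $H_{Y\cup\{x\}}$ and give $\Phi$ any value at $x$. Split the domain of $M_\Phi$ using $k_x^\perp\oplus\C k_x$ and its target using $1_x^\perp\oplus\C1_x$, where $1_x$ is the indicator function of $x$. In the resulting $2\times2$ block matrix the first column is a contraction by hypothesis, and the first row is a contraction because $\Phi\in\B_{s,t}(H_Y)$. Varying $\Phi(x)$ changes only the remaining block, and changes it arbitrarily. Parrott's theorem \cite{P} says that some choice of that block makes the whole matrix a contraction. By repetition $\Phi$ extends contractively to each finite set containing $Y$. A pointwise cluster point of those extensions is in $\B_{s,t}(H)$ by (\ref{pickmatrix}).
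\end{proof}

\section{The Pick Property and Factorization}\label{factorization}

\subsection{The Main Theorem}

For matrices $F$ and $G$ over $H$ with the same number of columns we write $F\preceq G$ if $\|F\|=\|G\|$ and $F=\Theta G$ for a contractive multiplier $\Theta$. The relation is transitive, and it implies $|F(y)|\leq|G(y)|$ for all $y$. It is not affected if we add or delete zero rows, or multiply either matrix on the left by a constant unitary.

\begin{theorem}\label{main}
Let $H$ be an irreducible RKHS of any dimension and fix $t\geq1$. The following are equivalent:
\begin{enumerate}
\item $H$ has $P(1,t)$.
\item $H$ has $P(s,t)$ for every $s$.
\item If $x\in X$, $f\in H^{1\times t}$, and $f(x)=0$, then $f=\theta G$ with $\theta\in\B_{1,t}(H)$, $\theta(x)=0$, $G\in H^{t\times t}$, and $\|G\|=\|f\|$.
\item For every $s$ and every nonzero $F\in H^{s\times t}$ there are $r\leq t$ and $G\in H^{r\times t}$ such that $F\preceq G$ and $G$ has rank $r$ at every point of $X$.
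\item If $Z\subset X$ is finite, $x\in Z$, and $E\subset\C^Z$ is a subspace of dimension at most $t$, then there is a matrix $Q\geq0$ on $Z$ with $E\subset\ker Q$ and $MQ_x\geq Q/k$ on $Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{riesz}
$H$ has the Pick property if and only if every nonzero $f\in H$ equals $\theta g$ with $\theta$ a contractive multiplier, $g\in H$ zero free, and $\|g\|=\|f\|$.
\end{corollary}

\begin{proof}[Proof of the Corollary]
For $t=1$ the stated condition follows from \textbf{(4)} and implies \textbf{(3)}.
\end{proof}

For $t=1$ and the particular function $f=k^x(\cdot,y)$, statement \textbf{(3)} says that some multiplier attains equality in (\ref{schwarz}). This is the equality of two metrics which appears in the three dimensional theorem of \cite{R1}. Thus that condition characterizes the Pick property in every dimension once it is imposed on all $f$. Statement \textbf{(5)} involves only the kernel. If we drop the bound on $\dim E$ then $Q=0$ and we have the condition in Theorem \ref{mq}.

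Agler and McCarthy \cite[Thm.~2.1]{AM1} proved that \textbf{(1)} implies \textbf{(2)} for interpolation problems with at most $t+1$ nodes. (The summary in their introduction omits this restriction, but the theorem and its proof require it.) Their argument passes through the positivity of $MQ_x$, which need not hold when there are more nodes. For spaces with the CPP, factorizations as in \textbf{(4)} with $t=1$ are due to Jury and Martin \cite{JM} and were refined by Aleman, Hartz, McCarthy, and Richter \cite{AHMR}. Those proofs lift to the free Fock space, a step which is not available without the CPP.

Our proof is an induction on the number of points. Factorization on a set $Y$ will let us pass from rows to matrices for any other norm on $Y$. Doing that for the norm $\|\cdot\|_{Y,x}$ will then give factorization on $Y\cup\{x\}$.

\subsection{Removing Zeros}

\begin{lemma}\label{zeros}
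Suppose $H$ satisfies \textbf{(3)}, and there is an $m$ such that each matrix $F$ over $H$ with $t$ columns has $F\preceq G$ for some $G\in H^{m\times t}$. Then $H$ satisfies \textbf{(4)}. In particular \textbf{(3)} implies \textbf{(4)} if $X$ is finite.
\end{lemma}

\begin{proof}
Fix $F\neq0$. The set $\mathcal G=\{G\in H^{m\times t}:F\preceq G\}$ is nonempty and weakly compact. Indeed, if $F=\Theta_\alpha G_\alpha$ with $G_\alpha\in\mathcal G$, then along a subnet $\Theta_\alpha\to\Theta$ pointwise and $G_\alpha\to G$ weakly; so $F=\Theta G$ and $\|F\|\leq\|G\|\leq\|F\|$. The functions $y\mapsto|G(y)|$, $G\in\mathcal G$, therefore form a pointwise compact set. By Zorn's lemma one of them is maximal in the pointwise order.

Take a corresponding $G$. After multiplying by a constant unitary and deleting zero rows we may suppose its rows, $r$ in number, are linearly independent in $H^{1\times t}$. Suppose $G(x)$ has rank less than $r$ for some $x$. After another unitary, one row $g\neq0$ vanishes at $x$. Write $g=\theta G'$ as in \textbf{(3)}, and form $G_1$ from $G$ by replacing the row $g$ with the rows of $G'$. Then $G\preceq G_1$, and (\ref{schwarz}) gives $|G(y)|<|G_1(y)|$ wherever $g(y)\neq0$. By hypothesis $G_1\preceq G_2$ for some $G_2\in H^{m\times t}$. Then $G_2\in\mathcal G$, which contradicts maximality. So $G$ has rank $r$ everywhere, and hence $r\leq t$.

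If $X$ is finite we can take $m=t\dim H$, because a constant unitary will turn all but that many rows into zero.
\end{proof}

\subsection{From Rows to Matrices}

In this subsection $X$ is finite, $H$ satisfies \textbf{(3)}, and $\|\cdot\|_*$ is an arbitrary Hilbert norm on the functions on $X$. We first combine Lemma \ref{zeros} with a standard separation argument.

\begin{lemma}\label{dominate}
Suppose that for all $s$ each element of $\B_{s,t}(H)$ is contractive for $\|\cdot\|_*$. Let $v\neq0$ be a column of $t$ functions. Then there are $r\leq t$ and $G\in H^{t\times r}$, of rank $r$ at every point, such that $\|G\|=\|v\|_*$ and
\begin{equation}\label{dom}
\|\phi v\|_*\leq\|\phi G\|\quad\text{for every }1\times t\text{ function }\phi .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\|v\|_*=1$. We work in the finite dimensional real space of Hermitian forms in the variable $\phi$. Let $\mathcal P$ be the cone of positive semidefinite forms, and let $\mathcal C$ be the convex hull of the forms $\|\phi g\|^2$ with $g\in H^{t\times1}$, $\|g\|=1$. Then $\mathcal C$ is compact, so $\mathcal C-\mathcal P$ is closed and convex.

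If $q(\phi)=\|\phi v\|_*^2$ is not in $\mathcal C-\mathcal P$ there is a linear functional with $\Lambda(q)>\sup\Lambda(\mathcal C-\mathcal P)$. It is nonnegative on $\mathcal P$, so $\Lambda(p)=\sum_{i=1}^sp(\phi_i)$ for some rows $\phi_i$. The matrix $\Phi$ with those rows satisfies $\|\Phi v\|_*>\sup_{\|g\|=1}\|\Phi g\|$, and a multiple of $\Phi$ contradicts the hypothesis.

Hence $q$ is dominated by an element of $\mathcal C$. That is, (\ref{dom}) holds for some $G$ of norm one with $t$ rows. By Lemma \ref{zeros}, $G^\T\preceq G_1$ for some $G_1\in H^{r\times t}$ of rank $r$ everywhere. Then
\[
\|\phi G\|=\|G^\T\phi^\T\|\leq\|G_1\phi^\T\|=\|\phi G_1^\T\|,
\]
and we replace $G$ by $G_1^\T$.
\end{proof}

\begin{proposition}\label{rows}
If each element of $\B_{1,t}(H)$ is contractive for $\|\cdot\|_*$ then so is each element of $\B_{s,t}(H)$, for every $s$.
\end{proposition}

\begin{proof}
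Fix $x\in X$ and set $\delta=\max_y\delta(x,y)<1$. For $0\leq\tau\leq1$ define
\[
\|u\|_\tau^2=(1-\tau)\|u\|_*^2+\tau\sum_{y\in X}|u(y)|^2 .
\]
Let $\kappa(\tau)$ be the supremum of $\|\Phi v\|_\tau/\|v\|_\tau$ over all $v\neq0$, all $s$, and all $\Phi\in\B_{s,t}(H)$ with $\Phi(x)=0$. As in Lemma \ref{zeros}, it is enough to use $s=t\dim H$. By compactness the supremum is attained and $\kappa$ is continuous. By (\ref{schwarz}), $\kappa(1)\leq\delta<1$.

We claim $\kappa(0)\leq1$. First we note what such a bound gives:
\begin{equation}\label{mobius}
\kappa(\tau)\leq1\ \Longrightarrow\ \text{each }\Phi\in\B_{s,t}(H)\text{ is contractive for }\|\cdot\|_\tau .
\end{equation}
To see this let $0<c<1$ and $A=c\Phi(x)$. For any Hilbert space $K$ the M\"obius map
\[
\mu_A(T)=(I-AA^*)^{-1/2}(T-A)(I-A^*T)^{-1}(I-A^*A)^{1/2}
\]
is a bijection of the set of contractions from $K^t$ to $K^s$, with inverse $\mu_{-A}$ \cite{H}. On multiplication operators it acts pointwise. Thus $\mu_A(c\Phi)$ is in $\B_{s,t}(H)$ and vanishes at $x$, so it is contractive for $\|\cdot\|_\tau$. Applying $\mu_{-A}$ shows the same for $c\Phi$, and we let $c\to1$.

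Now suppose $\kappa(0)>1$. Then $\kappa(\tau)=1$ for some $0<\tau<1$. Choose $\Phi$ and $v\neq0$ which attain this value. By (\ref{mobius}), Lemma \ref{dominate} applies to $\|\cdot\|_\tau$ and $v$; let $G\in H^{t\times r}$ be the matrix it provides. With $\phi_i$ the rows of $\Phi$,
\[
\|v\|_\tau^2=\sum_i\|\phi_iv\|_\tau^2\leq\sum_i\|\phi_iG\|^2=\|\Phi G\|^2\leq\|G\|^2=\|v\|_\tau^2 .
\]
So equality holds term by term, and some row $\phi$ has $\|\phi v\|_\tau=\|\phi G\|>0$.

The row $\phi G$ vanishes at $x$. Padding it with zeros and using \textbf{(3)} we get
\[
\phi G=\theta F,\qquad\theta\in\B_{1,t}(H),\quad\theta(x)=0,\quad F\in H^{t\times r},\quad\|F\|\leq\|\phi G\| .
\]
Since $G$ has a left inverse at each point, $F=\Psi G$ for a $t\times t$ function $\Psi$. Then $(\phi-\theta\Psi)G=0$, and (\ref{dom}) gives $\phi v=\theta w$ with $w=\Psi v$. In particular $w\neq0$. By the hypothesis on rows and (\ref{schwarz}),
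\[
\|\theta w\|_\tau^2\leq(1-\tau)\|w\|_*^2+\tau\delta^2\sum_y|w(y)|^2<\|w\|_\tau^2 .
\]
But (\ref{dom}), used for each row of $\Psi$, gives
\[
\|w\|_\tau\leq\|\Psi G\|=\|F\|\leq\|\phi G\|=\|\phi v\|_\tau=\|\theta w\|_\tau .
\]
This contradiction shows $\kappa(0)\leq1$, and (\ref{mobius}) completes the proof.
\end{proof}

\subsection{Proof of the Theorem}

\emph{For finite $X$, \textbf{(1)} implies \textbf{(3)}.} We use induction on $\dim H$. The case $f=0$, which includes $\dim H=1$, is trivial. Let $f\neq0$ vanish at $x$ and set $Y=X\smallsetminus\{x\}$. The space $H_Y$ satisfies \textbf{(1)}, and hence \textbf{(3)} by induction. By Lemma \ref{onestep} and Proposition \ref{rows}, for every $s$ the elements of $\B_{s,t}(H_Y)$ are contractive for $\|\cdot\|_{Y,x}$. Apply Lemma \ref{dominate} in $H_Y$ to $v=f^\T|_Y$ and transpose the result. We obtain $G\in H_Y^{r\times t}$, of rank $r$ at each point of $Y$, with $\|G\|_Y=\|f\|$ and
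\begin{equation}\label{dom2}
\|f\psi\|_{Y,x}\leq\|G\psi\|_Y\quad\text{for every column }\psi .
\end{equation}
Let $G^+$ be a pointwise right inverse of $G$. Define $\theta=fG^+$ on $Y$ and $\theta(x)=0$. Using the columns of $I-G^+G$ in (\ref{dom2}) shows that $f=\theta G$ on $Y$. Also, for $u\in H^{r\times1}$,
\[
\|\theta u\|=\|fG^+u\|_{Y,x}\leq\|GG^+u\|_Y=\|u\|_Y\leq\|u\| ,
\]
so $\theta\in\B_{1,r}(H)$. Extend $G$ to $X$ without changing its norm. The equation $f=\theta G$ then holds at $x$ as well, both sides being zero. Padding with zeros gives \textbf{(3)}.

From now on $X$ is arbitrary.

\medskip
\emph{\textbf{(1)} implies \textbf{(2)}.} We have just seen that each $H_Y$ satisfies \textbf{(3)}. Hence Proposition \ref{rows} turns the criterion of Lemma \ref{onestep} for $P(1,t)$ into the criterion for $P(s,t)$.

\medskip
\emph{\textbf{(2)} implies \textbf{(4)}.} Let $F\in H^{s\times t}$. For each finite $Z$ the space $H_Z$ satisfies \textbf{(3)} and so, by Lemma \ref{zeros}, \textbf{(4)}. After padding with zeros we have $F=\Theta_ZG_Z$ on $Z$, with $\Theta_Z\in\B_{s,t}(H_Z)$, $G_Z\in H_Z^{t\times t}$, and $\|G_Z\|_Z\leq\|F\|$. Extend both factors to $X$ keeping these bounds, and take a cluster point as $Z$ increases, pointwise for $\Theta_Z$ and weakly for $G_Z$. This gives $F=\Theta G$ with $\Theta$ contractive and $\|G\|\leq\|F\|$, so $F\preceq G$. If $s=1$ and $F(x)=0$ then, by \textbf{(3)} in $H_Z$, we can arrange that $\Theta_Z(x)=0$ whenever $x\in Z$, and so $\Theta(x)=0$. Thus $H$ satisfies the hypotheses of Lemma \ref{zeros} with $m=t$.

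\medskip
\emph{\textbf{(4)} implies \textbf{(3)}.} If $f=\theta G$ vanishes at $x$ and the rows of $G(x)$ are independent then $\theta(x)=0$. Again we pad with zeros.

\medskip
\emph{\textbf{(3)} implies \textbf{(5)}.} Let $\xi_1,\dots,\xi_t$ span $E$, let $\Pi$ be the projection onto $k_x^\perp$, and set $f_j=\Pi\sum_{z\in Z}\xi_j(z)k_z$. Factor $(f_1,\dots,f_t)=\theta G$ as in \textbf{(3)}. The contraction $M_\theta$ must preserve the norm of each column $G_j$ of $G$. Hence $M_\theta^*f_j=G_j$ and $M_\theta M_\theta^*f_j=f_j$. Because $\theta(x)=0$ we have $M_\theta^*=M_\theta^*\Pi$ and $M_\theta M_\theta^*\leq\Pi$. Therefore
\[
Q(y,z)=\langle(\Pi-M_\theta M_\theta^*)k_z,k_y\rangle=k^x(y,z)-\theta(y)\theta(z)^*k(y,z)
\]
is positive semidefinite and annihilates each $\xi_j$. Also $MQ_x-Q/k$ is the positive semidefinite function $\theta(y)\theta(z)^*$.

\medskip
\emph{\textbf{(5)} implies \textbf{(1)}.} Let $Y$ be finite, $x\notin Y$, $\theta\in\B_{1,t}(H_Y)$, and $c\in\C^Y$. Put $D(y,z)=1-\theta(y)\theta(z)^*$. Apply \textbf{(5)} on $Y\cup\{x\}$ with $E$ spanned by the vectors $\xi_j=\overline{\theta_j}\,c$, extended by zero. On $Y$ we have
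\[
Dk^x=DQ+(Dk)(MQ_x-Q/k).
\]
The last term is positive semidefinite by the Schur product theorem. The quadratic form of $DQ$ at $c$ is $c^*Qc-\sum_j\xi_j^*Q\xi_j=c^*Qc\geq0$. As $c$ was arbitrary, $Dk^x\geq0$, and Lemma \ref{onestep} applies. \qed

\subsection{The Toeplitz Corona Theorem}

The following form of Leech's theorem is known for spaces with the CPP \cite[Thm.~8.57]{AM2}. For $p=t=1$ and constant $B$ it is the Toeplitz corona theorem, and then the only hypothesis is the scalar Pick property. The proof is the familiar duality method, as used for instance in \cite{DH}, with \textbf{(4)} supplying the factorization.

\begin{corollary}
Suppose $H$ has $P(1,t)$. Let $A$ and $B$ be $p\times s$ and $p\times t$ matrix functions on $X$ with
\[
(A(y)A(z)^*-B(y)B(z)^*)\,k(y,z)\geq0 .
\]
Then $B=A\Phi$ for some $\Phi\in\B_{s,t}(H)$.
\end{corollary}

\begin{proof}
By \textbf{(2)} and compactness we may suppose $X$ is finite. The hypothesis for $y=z$ gives a function $\Phi_0$ with $B=A\Phi_0$. Let $d$ be its distance, in the multiplier norm, from $\mathcal J=\{\Psi:A\Psi=0\}$. We need $d\leq1$, and may suppose $d>0$.

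By the Hahn--Banach theorem and trace duality there are $G\in H^{t\times r}$ and $V\in H^{s\times r}$, of norm at most one, such that $\Psi\mapsto\langle\Psi G,V\rangle$ vanishes on $\mathcal J$ and equals $d$ at $\Phi_0$. By \textbf{(4)} for $G^\T$ we have $G=G_1\Theta^\T$, with $\Theta$ contractive, $\|G_1\|=\|G\|$, and $G_1$ left invertible at each point. Right multiplication by $\Theta^\T$ is a contraction. Applying its adjoint to $V$, we may suppose $G$ itself is left invertible at each point.

Now every $U\in H^{s\times r}$ with $AU=0$ is $\Psi G$ for some $\Psi\in\mathcal J$, and so is orthogonal to $V$. Hence $V=M_A^*W$ for some $W$, and
\[
d=\langle A\Phi_0G,W\rangle=\langle BG,W\rangle\leq\|M_B^*W\|\leq\|M_A^*W\|\leq1 .\qedhere
\]
\end{proof}

\section{Comparing the Pick Properties}\label{comparing}

By Theorem \ref{main} only the properties $P(1,t)$ remain to be compared. In one direction we have a result contained in \cite[Sec.~2]{AM1}. We recall the argument; see also \cite{K}.

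\begin{proposition}\label{threshold}
If $\dim H=n\geq3$ and $H$ has $P(1,n-2)$ then $H$ has the CPP.
\end{proposition}

\begin{proof}
Fix $x$, let $Y=X\smallsetminus\{x\}$, and pick $y_0\in Y$. The space $H_Y$ has the CPP, by Theorem \ref{mq} if $n=3$ and by induction otherwise. On $Y$ the matrix $MQ_{y_0}$ is positive semidefinite and has a zero row, so it equals $\theta(y)\theta(z)^*$ for a $1\times(n-2)$ function $\theta$. Then $(1-\theta(y)\theta(z)^*)k=[a]$ for the zero free function $a=k_{y_0}/\|k_{y_0}\|$. So $\theta\in\B_{1,n-2}(H_Y)$, and Lemma \ref{onestep} gives $[a]MQ_x\geq0$ on $Y$. Hence $MQ_x\geq0$.
\end{proof}

The function $\theta$ in this proof is the embedding of $Y$ in complex hyperbolic space of dimension $n-2$. We will show that shorter rows do not suffice.

\subsection{A Sufficient Condition}

We will verify statement \textbf{(5)} in the following form.

\begin{lemma}\label{test}
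Suppose $1/k=1-\sum_\nu b_\nu[p_\nu]$, a finite sum with real $b_\nu$. Suppose that, given $x\in X$ and $t$ linear functionals on the functions on $X$, there are finitely many functions $f_j$, annihilated by those functionals, such that
\begin{equation}\label{cert}
\sum_\nu b_\nu|\lambda(p_\nu-p_\nu(x))|^2-\sum_j|\lambda(f_j)|^2+\sum_{j,\nu}b_\nu|\lambda(p_\nu f_j)|^2\geq0
\end{equation}
for every finite linear combination $\lambda$ of point evaluations. Then $H$ has $P(1,t)$.
\end{lemma}

\begin{proof}
Let $g(y)=k(x,x)^{1/2}/k(y,x)$. Then
\[
[g]MQ_x=[g]-1/k=[g]-[1]+\sum_\nu b_\nu[p_\nu].
\]
Regard this as a quadratic form in $\lambda$, with $[f]$ corresponding to $|\lambda(f)|^2$. Since $MQ_x$ vanishes when either variable is $x$, the value is unchanged if we replace $\lambda$ by $f\mapsto\lambda(f-f(x))$. Doing so, and discarding the term from $[g]$, gives
\[
[g]MQ_x\geq\sum_\nu b_\nu[p_\nu-p_\nu(x)] .
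\]
Given $Z$ and $E$ as in \textbf{(5)}, use the functionals $f\mapsto\sum_{z\in Z}\overline{\xi(z)}f(z)/g(z)$ for $t$ vectors $\xi$ which span $E$. Then $Q=\sum_j[f_j/g]$ annihilates $E$. Inequality (\ref{cert}) says that the right side of the last display dominates $\sum_j[f_j]/k=[g]Q/k$. Dividing by $[g]$ gives $MQ_x\geq Q/k$.
\end{proof}

\subsection{Equivalent Norms on the Hardy Space}

Fix $t\geq1$ and set
\[
N=t+2,\qquad S=\{1,\dots,2N-1\}\smallsetminus\{N\},\qquad\varepsilon=\frac1{10N^2},
\]
\[
p(u)=1-b\Big(\sum_{n\in S}u^n-\varepsilon u^N\Big),\qquad b=\frac1{2N-2-\varepsilon}.
\]

\begin{theorem}\label{hardy}
The function $k(z,w)=1/p(z\bar w)$ is the reproducing kernel for a rotation invariant equivalent norm on the Hardy space of the unit disk. With that norm the space has $P(s,t)$ for every $s$. It does not have $P(1,t+1)$, and neither does its restriction to the vertices of any regular $(t+3)$-gon centered at the origin.
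\end{theorem}

For $t=1$ this is the kernel (\ref{example}). Besides Quiggin's example, there are Pick kernels without the CPP in a paper of Serra \cite{S}, which we have not been able to consult. We are not aware of an earlier holomorphic example, or of earlier examples which separate all the values of $t$.

\begin{proof}
We first identify the space. We have $p(1)=0$ and $p'(1)<0$. For $|u|=1$,
\[
\operatorname{Re}p(u)=\frac b2\Big(\sum_{n\in S}|1-u^n|^2-\varepsilon|1-u^N|^2\Big)\geq\frac b2(1-\varepsilon N^2)|1-u|^2 .
\]
So the only zero of $p$ in the closed disk is the simple zero at $1$, and the Taylor coefficients $a_n$ of $1/p$ tend to $-1/p'(1)>0$. With $a_0=1$ and $a_n=0$ for $n<0$ they satisfy
\[
a_n=b\sum_{j\in S}a_{n-j}-b\varepsilon a_{n-N},\qquad n\geq1 .
\]
By induction $a_n\geq ba_{n-1}$ for all $n$. Indeed, $1$ and $N-1$ are distinct elements of $S$, and the term with $j=N-1$ absorbs the negative term because $a_{n-N+1}\geq ba_{n-N}\geq\varepsilon a_{n-N}$. Thus the $a_n$, $n\geq0$, lie between two positive constants, and $k$ is the kernel for the equivalent norm $\|f\|^2=\sum|\hat f(n)|^2/a_n$. The space is irreducible.

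Next we check the hypothesis of Lemma \ref{test}. Fix $x$ in the disk and let $e_n=z^n-x^n$. Given $t=N-2$ functionals, there is an $f=\sum_{j=1}^{N-1}c_je_j$ which they annihilate and which has $\max|c_j|=|c_{j_0}|=1$. With $c_0=f(0)$ we have $f=\sum_{j=0}^{N-1}c_jz^j$ and $|c_0|\leq N-1$, so $\sum_{j=0}^{N-1}|c_j|^2\leq N^2$. Since $f(x)=0$,
\[
z^mf=\sum_{j=0}^{N-1}c_je_{m+j},\qquad1\leq m\leq N .
\]
Given $\lambda$, put $A=(\sum_{n\in S}|\lambda(e_n)|^2)^{1/2}$ and $B=|\lambda(e_N)|$. For $m=N-j_0\in S$ the Cauchy--Schwarz inequality gives $B\leq|\lambda(z^mf)|+NA$. From this, and two more uses of that inequality,
\[
|\lambda(z^mf)|^2\geq\tfrac12B^2-N^2A^2,\quad|\lambda(f)|^2\leq NA^2,\quad|\lambda(z^Nf)|^2\leq N^2(A^2+B^2).
\]
Use the single function $f/(2N)$ in (\ref{cert}). Since $1/b<2N$, the left side of (\ref{cert}), divided by $b$, is at least
\begin{multline*}
A^2-\varepsilon B^2-\frac12A^2+\frac1{4N^2}\Big(\frac12B^2-N^2A^2\Big)-\frac\varepsilon4(A^2+B^2)\\
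=\frac{1-\varepsilon}4A^2+\Big(\frac1{8N^2}-\frac{5\varepsilon}4\Big)B^2=\frac{1-\varepsilon}4A^2\geq0 .
\end{multline*}
Hence we have $P(1,t)$ and, by Theorem \ref{main}, every $P(s,t)$.

Finally, restrict $1/k$ to the vertices of a regular $(N+1)$-gon on the circle $|z|=\rho$, $0<\rho<1$. The matrix is circulant. If $p(u)=\sum\beta_nu^n$, its eigenvalues are $N+1$ times the sums of $\beta_n\rho^{2n}$ over the residue classes modulo $N+1$. The classes of $0$ and $N$ give $1-b\rho^{2N+2}$ and $b\varepsilon\rho^{2N}$, both positive. By Theorem \ref{mq} this $(t+3)$-dimensional space does not have the CPP. By Proposition \ref{threshold} it does not have $P(1,t+1)$.
\end{proof}

\subsection{All the Implications}

\begin{corollary}
Let $3\leq n\leq\infty$. Every $n$ dimensional space with $P(s,t)$ has $P(s',t')$ if and only if $t\geq\min(t',n-2)$. In particular $P(s,t)$ implies the CPP in dimension $n$ if and only if $t\geq n-2$.
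\end{corollary}

\begin{proof}
If $t\geq t'$ use Theorem \ref{main}, and if $t\geq n-2$ use Proposition \ref{threshold}. Otherwise $t'\geq t+1$ and $n\geq t+3$. The space in Theorem \ref{hardy} is then a counterexample if $n=\infty$. For finite $n$, restrict it to $n$ points which include the vertices of the polygon.
\end{proof}

\section{Function Spaces on Graphs}\label{graphs}

Statement \textbf{(5)} of Theorem \ref{main} quantifies over subspaces, while Theorem \ref{mq} tests only finitely many matrices when $X$ is finite. In this section we show that the scalar property is intrinsically harder to test.

Consider a simple graph with vertices $1,\dots,d$ and edge set $\E\neq\emptyset$. Let $\omega\geq2$ be the size of its largest clique. Fix $0<\gamma\leq1$ and $0<\eta\leq1/10$. With $\mathbf e_i$ the standard basis and $z_i$ the coordinate functions of $\C^d$, set
\[
X=\{0\}\cup\{\eta\mathbf e_i:1\leq i\leq d\}\cup\{\eta(\mathbf e_i+\mathbf e_l):il\in\E\},
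\]
\[
1/k=1-\sum_i[z_i]+\gamma\sum_{il\in\E}[z_iz_l].
\]
Two points of $X$ have $0$, $1$, or $2$ nonzero coordinates in common. Checking those three cases gives
\[
k=1+\frac1{1-\eta^2}\sum_i[z_i]+\frac1{\sigma^2}\sum_{il\in\E}[z_iz_l],
\]
where
\[
\sigma^2=\frac{(1-\eta^2)(1-2\eta^2+\gamma\eta^4)}{2-\gamma-\gamma\eta^2}\geq\frac{1-3\eta^2}{2-\gamma}.
\]
The functions $1$, $z_i$, and $z_iz_l$, $il\in\E$, are a basis for the functions on $X$. Hence $k$ is the kernel of an irreducible space $H$ in which they are orthogonal, with squared norms $1$, $1-\eta^2$, and $\sigma^2$. On $X$ we have $z_i^2=\eta z_i$, and $z_iz_l=0$ if $i\neq l$ and $il\notin\E$.

\begin{theorem}\label{clique}
If $\gamma\leq2/\omega-10\eta$ then $H$ has the Pick property. If $\gamma>2/\omega+10\eta$ then it does not.
\end{theorem}

We will use the theorem of Motzkin and Straus \cite{MS}: if $y\in\mathbb R^d$ is a unit vector then $2\sum_{il\in\E}y_i^2y_l^2\leq1-1/\omega$. It is a standard route to hardness results; see \cite{HL}. Suppose $R$ is a complex symmetric matrix whose nonzero entries lie on edges. Its operator norm is at most the maximum of $\sum_{i,l}|R_{il}|y_iy_l$ over such $y$. So, by the Cauchy--Schwarz argument of Nikiforov \cite{N},
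\begin{equation}\label{ms}
|Ru|^2\leq(1-1/\omega)|R|^2\quad\text{for every unit vector }u\in\C^d .
\end{equation}

\begin{proof}
Suppose $H$ has the Pick property. Let $u$ be the unit vector which equals $\omega^{-1/2}$ on a largest clique and $0$ elsewhere, and let $\phi=\sum u_iz_i$. On $Y=\{0,\eta\mathbf e_1,\dots,\eta\mathbf e_d\}$ we have
\[
(1-[\phi])k=1+\Big(\sum_i[z_i]-[\phi]\Big)k\geq0 .
\]
Hence there is a contractive multiplier $\phi+\psi$ of $H$ with $\psi=\sum_{\E}\psi_{il}z_iz_l$. Applying it to $1$ shows $\|\psi\|\leq1$. Since $\psi\phi=\sum_\E\eta(u_i+u_l)\psi_{il}z_iz_l$, we get $\|\psi\phi\|\leq2\eta$. Applying the multiplier to $\phi$ now shows $\|\phi^2\|\leq1+2\eta$. On the other hand
\[
\|\phi^2\|^2\geq\sigma^2\sum_{il\in\E}(2u_iu_l)^2=\sigma^2(2-2/\omega).
\]
So $(1-3\eta^2)(2-2/\omega)\leq(2-\gamma)(1+2\eta)^2$, which gives
\[
\gamma\leq2/\omega+8\eta+14\eta^2\leq2/\omega+10\eta .
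\]

Now suppose $\gamma\leq2/\omega-10\eta$. We use Lemma \ref{test} with $t=1$. Fix $x\in X$ and let $w_l=z_l-x_l$. Given a functional, there is a $d\times(d-1)$ matrix $U$ with orthonormal columns such that the functional annihilates
\[
f_j=(1-3\eta)^{1/2}\sum_lU_{lj}w_l,\qquad1\leq j\leq d-1 .
\]
Given $\lambda$, set $a_l=\lambda(w_l)$ and $W_{il}=\lambda(z_iw_l)$. Let $R$ be the symmetric matrix with $R_{il}=\lambda(z_iz_l-x_ix_l)$ on edges and zeros elsewhere. Since $\sum_j|\lambda(f_j)|^2\leq(1-3\eta)|a|^2$, the left side of (\ref{cert}) is at least
\begin{equation}\label{graphsum}
3\eta|a|^2-\frac\gamma2|R|^2+(1-3\eta)|WU|^2-\gamma\sum_{il\in\E}\sum_j|\lambda(z_iz_lf_j)|^2 .
\end{equation}

From $z_iw_l=(z_iz_l-x_ix_l)-w_ix_l$ and the relations on $X$ we get $W=R+\eta\operatorname{diag}(a)-ax^\T$. Hence $|W-R|\leq3\eta|a|$. Using (\ref{ms}) for a unit vector orthogonal to the columns of $U$ gives $|RU|^2\geq|R|^2/\omega$. Therefore
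\[
|WU|^2\geq|RU|^2-6\eta|a||R|\geq|R|^2/\omega-3\eta(|a|^2+|R|^2).
\]

For $il\in\E$ the function $z_iz_l$ is supported at the single point $q=\eta(\mathbf e_i+\mathbf e_l)$, so $z_iz_lf_j=f_j(q)z_iz_l$. This is zero if $q=x$. If $q\neq x$ then $x_ix_l=0$, so $\lambda(z_iz_l)=R_{il}$, and $\sum_j|f_j(q)|^2\leq|q-x|^2\leq4\eta^2$. Hence the double sum in (\ref{graphsum}) is at most $2\eta^2|R|^2$.

Combining the estimates, (\ref{graphsum}) is at least
\[
\Big(\frac{1-3\eta}\omega-\frac\gamma2-3\eta-2\eta^2\Big)|R|^2\geq\Big(\frac1\omega-\frac\gamma2-5\eta\Big)|R|^2\geq0 .\qedhere
\]
\end{proof}

\begin{corollary}
It is coNP-hard to decide whether a positive definite matrix with positive rational entries is the Gram matrix of a space with the Pick property.
\end{corollary}

\begin{proof}
Given a graph with at least one edge and an integer $2\leq m\leq d$, take
\[
\gamma=\frac1m+\frac1{m+1},\qquad\eta=\frac1{20m(m+1)} .
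\]
The Gram matrix can be computed in polynomial time. By Theorem \ref{clique} the space has the Pick property if and only if $\omega\leq m$. Deciding whether $\omega>m$ is the clique problem, which is NP-complete.
\end{proof}

In contrast, Theorem \ref{mq} decides the CPP for a rational Gram matrix in polynomial time. Unless $\mathrm P=\mathrm{NP}$, the scalar Pick kernels cannot be classified in the same manner, by the positivity of a list of matrices computed in polynomial time from the Gram matrix.

\section{Questions}

For normalized spaces with the CPP the factor $g$ in Corollary \ref{riesz} can be chosen cyclic \cite{JM}, and there is a unique normalized choice in the class of free outer functions \cite{AHMR}. We have only shown that $g$ can be chosen zero free, which is the same as cyclic when $X$ is finite. Do the stronger statements hold in every space with the Pick property?

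The hardness result says nothing about a fixed small dimension. Is there a usable closed form of statement \textbf{(5)} for four points and $t=1$, in terms of the distances and angular invariants of \cite{R1}?

\end{document}
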